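\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ent}{\mathrm{ENT}}
\renewcommand{\P}{\mathbf{P}}

\begin{document}
\title{A short proof of the cubic mixing time bound \\ for the Thorp shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the Thorp shuffle, a deck is cut exactly in half and the halves are
interleaved, with a fair coin deciding the order within each pair of
corresponding cards. B.~Morris proved that $2^d$ cards are mixed after
$O(d^3)$ shuffles. We give a short, self-contained proof of his theorem,
with the explicit bound $32d^3$. The proof is an induction on $d$ and uses
only basic properties of entropy.
\end{abstract}

\section{Introduction}

How many times must a deck be shuffled before its order is nearly uniform?
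For the Thorp shuffle the question is easy for a single card and hard for the
whole deck. Morris \cite{cubic} showed that, with $2^d$ cards, every block of
$d$ shuffles removes a fraction $c/d$ of the relative entropy of the deck. It
follows that the mixing time is $O(d^3)$. The purpose of this paper is to give
a simpler proof of both statements.

The idea is to treat separately two features of the deck: which cards lie in
each half, and how each half is ordered. A block of $d$ shuffles amounts to
running the process for $2^{d-1}$ cards in each half, and then making random
exchanges between the halves. Induction takes care of the orders within the
halves. The final exchanges take care of which cards lie in each half. To prove
this we need just one fact about the earlier steps, namely that they bring to
any given position a uniformly random card of its half, independently of the
other half.

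\section{Previous work}

The shuffle is due to Thorp \cite{thorp}, and it has since been used to
encipher short messages \cite{mrs}. For $2^d$ cards, the first bound polynomial
in $d$ was Morris's $O(d^{44})$ \cite{first}, which Montenegro and Tetali
\cite{mt} lowered to $O(d^{29})$. Using entropy, Morris then obtained
$O(\log^4 n)$ for every even deck size $n$ \cite{quartic}, and $O(d^3)$ for
$n=2^d$ \cite{cubic}. In 2026, Jiang \cite{jiang} gave the bound $O(d^{5/3})$,
and a series of manuscripts by OpenAI, among them \cite{optimal,compat}, gave
the optimal order $O(d)$. These three papers prove more than we do. Their
arguments are much longer, and combine estimates on the trajectories of many
cards with the representation theory of the symmetric group.

The closest work to ours is \cite{cubic}. There the trajectories of the cards
are revealed one at a time, together with their trajectories in a second copy
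of the shuffle. In that copy a coin is reversed for each card, at a time
that depends on the card and on an auxiliary geometric variable. The argument
then needs the distribution of the card met at that time, and several lemmas
from \cite{quartic}. Our induction replaces this construction. We never
condition on a trajectory or couple two shuffles, and we estimate the effect of
only one step.

Several ingredients are borrowed. The plan of contracting entropy by
$1-c/d$ is Morris's. So is the idea of measuring the effect of a coin by
comparing the laws of two cards, at the cost of a logarithm, and Lemmas
\ref{pair} and \ref{skew} below are counterparts of lemmas in \cite{quartic}.
The derivative formula used for Lemma \ref{skew} is known in information theory
\cite{melbourne,ns}. Applying the chain rule in a random order goes back to
Radhakrishnan \cite{rad}, and is used for the Thorp shuffle, in a different
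way, in \cite{compat}. The independence of the two halves, together with the
uniformity of one card, also drives the estimate for partial decks in
\cite{optimal}. Finally, induction through the entropy chain rule is familiar
from proofs of logarithmic Sobolev inequalities, such as \cite{ly}.

\section{Background}

All random variables take finitely many values, and logarithms are natural. As
in \cite{cubic}, we write $\|p-q\|=\sum_x|p(x)-q(x)|$, which is twice the more
common normalization of total variation. The \emph{mixing time} $T_{\rm mix}$
is the least $t$ such that, from every initial order, the law of the deck after
$t$ shuffles is within $\frac14$ of uniform in this norm.

Let $H(X)$ denote Shannon entropy, $H(X\mid Y)$ the usual (averaged)
conditional entropy, and $D(p\,\|\,q)=\sum_x p(x)\log(p(x)/q(x))$ the relative
entropy. If $q$ is uniform on $N$ points, then $D(p\,\|\,q)=\log N-H(p)$. A
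\emph{deck} is an ordering of a fixed set of cards. For a random deck $W$ of $n$
cards, the relative entropy with respect to the uniform law is
\[
\ent(W)=\log n!-H(W)\ \ge\ 0 .
\]
We use four textbook facts (see \cite{cover}):
\begin{itemize}
\item the chain rule, $H(X,Y)=H(X)+H(Y\mid X)$, and its conditional form;
\item further conditioning cannot increase $H$;
\item passing to marginals cannot increase $D$;
\item Pinsker's inequality, $\|p-q\|^2\le 2D(p\,\|\,q)$.
\end{itemize}

We also need two small lemmas. The first says that if two cards have different
laws, then one can guess which is which.

\begin{lemma}\label{pair}
Let $\alpha$ and $\beta$ be random cards, never equal, with laws $q$ and $p$
respectively. Write $\{\alpha,\beta\}$ for the unordered pair. Then
\[
\log 2-H(\beta\mid\{\alpha,\beta\})\ \ge\ D\Bigl(p\,\Big\|\,\frac{p+q}{2}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $P(x,y)=\P(\beta=x,\alpha=y)$ and $Q(x,y)=\frac12(P(x,y)+P(y,x))$. Given
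$\{\alpha,\beta\}=\{x,y\}$, the probability that $\beta=x$ is
$P(x,y)/(2Q(x,y))$. So the left side equals $D(P\,\|\,Q)$. The first marginals
of $P$ and $Q$ are $p$ and $(p+q)/2$.
\end{proof}

The second compares this even mixture with an uneven one.

\begin{lemma}\label{skew}
For probability distributions $p$ and $q$ on a finite set, and $0<\theta\le1$,
\[
D\bigl(p\,\|\,\theta p+(1-\theta)q\bigr)\ \le\
8\log(1/\theta)\; D\Bigl(p\,\Big\|\,\frac{p+q}{2}\Bigr).
\]
\end{lemma}

\begin{proof}
Discard the points where $p=q=0$. Put $p_s=sp+(1-s)q$ and
$F(s)=D(p\,\|\,p_s)$, so that $F(1)=0$. Since $\sum(p-q)=0$, for $0<s<1$ we have
\[
-F'(s)=\sum\frac{p\,(p-q)}{p_s}=\sum\frac{(p-p_s)(p-q)}{p_s}
=(1-s)\sum\frac{(p-q)^2}{p_s}.
\]
Let $V=\sum(p-q)^2/(p+q)$. From $s(1-s)(p+q)\le p_s\le p+q$ we get
$(1-s)V\le -F'(s)\le V/s$. Integrating gives $F(\frac12)\ge V/8$ and
$F(\theta)\le V\log(1/\theta)$.
\end{proof}

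\section{Thorp shuffle}

Let $n=2^d$ with $d\ge1$, and write the positions $0,\dots,n-1$ as binary
strings of length $d$. For each $y\in\{0,1\}^{d-1}$ independently, a Thorp
shuffle moves the two cards at $0y$ and $1y$ to the positions $y0$ and $y1$, in
a uniformly random order.

By \emph{layer $i$} we mean the following operation: for each pair of positions
that differ only in coordinate $i$, toss a fresh fair coin to decide whether
their cards are exchanged. A \emph{sweep} consists of layers $1,2,\dots,d$, in
this order. A Thorp shuffle is layer $1$ followed by a cyclic rotation of the
coordinates. Successive rotations bring each coordinate to the front in turn,
and $d$ rotations give the identity. Hence $d$ Thorp shuffles have the same law
as one sweep.

Our main estimate is the contraction lemma of \cite{cubic}, with an explicit
constant.

\begin{lemma}\label{main}
Let $W$ be any random deck of $2^d$ cards, and let $W^*$ be the result of
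applying an independent sweep to it. Then
\[
\ent(W^*)\le\Bigl(1-\frac1{8d}\Bigr)\ent(W).
\]
\end{lemma}

We first deduce the bound on the mixing time.

\begin{theorem}\label{thm}
For every $d\ge1$, the Thorp shuffle on $2^d$ cards and its time reversal both
satisfy $T_{\rm mix}\le 32d^3$.
\end{theorem}

\begin{proof}
Start from any fixed deck and let $W$ be the deck after $32d^3$ shuffles, that
is, after $32d^2$ sweeps. By Lemma \ref{main},
\[
\ent(W)\le e^{-4d}\log n!\le e^{-4d}\,d\,2^d\log2\le 2e^{-4}\log 2<\tfrac1{32}.
\]
By Pinsker's inequality the law of $W$ is within $\frac14$ of uniform. The
permutation made by $t$ reversed shuffles is distributed as the inverse of the
one made by $t$ shuffles, so it is at the same distance from uniform.
\end{proof}

To prove Lemma \ref{main} we need the following estimate for a single layer.

\begin{lemma}\label{layer}
Let $W=(a_1,\dots,a_m,b_1,\dots,b_m)$ be a random deck of $2m$ cards. Put
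$B=(b_1,\dots,b_m)$, let $R$ be the set of cards in $B$, and let $L$ be the set
of the other $m$ cards. Assume that each $a_i$ is uniform on $L$ given $B$. Form
$\widetilde W$ by exchanging $a_i$ and $b_i$ with probability $\frac12$, for
each $i$, using fresh independent coins. Then
\[
H(\widetilde W)-H(W)\ \ge\ \frac{\log\binom{2m}{m}-H(R)}{8\log(m+1)}.
\]
\end{lemma}

Note that the hypothesis concerns one $a_i$ at a time. Nothing else is assumed
about their joint law.

\begin{proof}
Let $M$ be the sequence of unordered pairs $\{a_1,b_1\},\dots,\{a_m,b_m\}$. Both
$W$ and $\widetilde W$ determine $M$. Given $M$, the deck $W$ is equivalent to
$B$, while $\widetilde W$ is uniform on $2^m$ possibilities. Therefore
\[
H(\widetilde W)-H(W)=m\log2-H(B\mid M).
\]
Now list the pairs in a random order. That is, let $\sigma$ be an independent
uniform permutation of $\{1,\dots,m\}$, and put $\alpha_i=a_{\sigma(i)}$ and
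$\beta_i=b_{\sigma(i)}$. Write $\beta=(\beta_1,\dots,\beta_m)$ and
$\beta_{<i}=(\beta_1,\dots,\beta_{i-1})$. We have
$H(B\mid M)=H(\beta\mid M,\sigma)$, and $(M,\sigma)$ determines each
$\{\alpha_i,\beta_i\}$. So the chain rule gives
\begin{equation}\label{gain}
H(\widetilde W)-H(W)\ \ge\ \sum_{i=1}^m
\Bigl[\log2-H\bigl(\beta_i\mid\{\alpha_i,\beta_i\},\,\beta_{<i}\bigr)\Bigr].
\end{equation}
Given $R$, the list $\beta$ is a uniform ordering of $R$, so
$H(\beta)=H(R)+\log m!$. A second use of the chain rule gives
\begin{equation}\label{deficit}
\log\binom{2m}{m}-H(R)\ =\ \sum_{i=1}^m
\Bigl[\log(2m-i+1)-H(\beta_i\mid\beta_{<i})\Bigr].
\end{equation}

We compare these sums term by term. Fix $i$, put $r=m-i+1$, and condition on a
value of $\beta_{<i}$. Let $S$ be the set of $m+r$ cards that do not appear in
$\beta_{<i}$, and let $p$ and $q$ be the conditional laws of $\beta_i$ and
$\alpha_i$. If $R$ is also given, then $\beta_i$ is uniform on the $r$ cards of
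$R\cap S$. Moreover $\alpha_i$ is then uniform on the $m$ cards of $L\subset S$,
since by hypothesis this is true even given $(B,\sigma)$. Hence, for $x\in S$,
\[
r\,p(x)+m\,q(x)=\P(x\in R\mid\beta_{<i})+\P(x\in L\mid\beta_{<i})=1 .
\]
In other words, \emph{the mixture $\theta p+(1-\theta)q$ is the uniform law on
$S$}, where $\theta=\frac{r}{m+r}\ge\frac1{m+1}$. By Lemmas \ref{skew} and
\ref{pair}, still under the conditioning,
\[
\log(m+r)-H(\beta_i)=D\bigl(p\,\|\,\theta p+(1-\theta)q\bigr)
\le 8\log(m+1)\Bigl[\log2-H(\beta_i\mid\{\alpha_i,\beta_i\})\Bigr].
\]
Averaging over $\beta_{<i}$ shows that the $i$th term of \eqref{deficit} is at
most $8\log(m+1)$ times the $i$th term of \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
We use induction on $d$. If $d=1$ then $W^*$ is uniform. Let $d\ge2$, and put
$m=2^{d-1}$ and $\epsilon=1/(8d)$. Write $W=(A,B)$, where $A$ lists the cards at
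the positions $y0$ and $B$ lists those at the positions $y1$, both in increasing
order of $y$. Let $R$ be the set of cards in $B$. Since $A$ determines $R$, the
chain rule gives
\begin{equation}\label{split}
\ent(A,B)=\underbrace{\log\tbinom{2m}{m}-H(R)}_{E_1}
\;+\;\underbrace{\log m!-H(A\mid R)}_{E_2}
\;+\;\underbrace{\log m!-H(B\mid A)}_{E_3}.
\end{equation}

Layers $1,\dots,d-1$ apply independent sweeps of dimension $d-1$ to $A$ and to
$B$. Call the results $A'$ and $B'$. The set $R$ is unchanged. Apply the
induction hypothesis to the conditional law of $A$ given $R$, and to that of $B$
given $A$. After averaging, we get
\[
\log m!-H(A'\mid R)\le(1-\epsilon)E_2,\qquad
\log m!-H(B'\mid A)\le(1-\epsilon)E_3 .
\]
Also $H(B'\mid A')\ge H(B'\mid A,A')=H(B'\mid A)$, because the coins that turn
$A$ into $A'$ are independent of $(A,B')$. So the decomposition \eqref{split},
applied to $(A',B')$, yields
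\begin{equation}\label{halves}
\ent(A',B')\le E_1+(1-\epsilon)(E_2+E_3).
\end{equation}

It remains to apply layer $d$, which exchanges corresponding entries of $A'$ and
$B'$. Fix a position $y0$ and trace its card backwards through layers
$d-1,\dots,1$. In each layer a fresh fair coin decides whether the corresponding
coordinate changes. Thus the card came from a uniformly random position of $A$,
independently of $(A,B')$. In particular, given $B'$, each entry of $A'$ is
uniform on the complement of $R$. So Lemma \ref{layer} applies to $(A',B')$.
Since $\log(m+1)\le d$, it gives
\[
\ent(W^*)\le\ent(A',B')-\epsilon E_1 .
\]
Together with \eqref{halves}, this shows that
$\ent(W^*)\le(1-\epsilon)(E_1+E_2+E_3)=(1-\epsilon)\ent(W)$.
\end{proof}

The induction itself loses nothing in the constant. The factor $1/d$ in Lemma
\ref{main} comes entirely from the logarithm in Lemma \ref{skew}.

\end{document}
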